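\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\lD{\mathcal{D}}
\def\lH{\mathcal{H}}
\def\lL{\mathcal{L}}
\def\lV{\mathcal{V}}
\def\lW{\mathcal{W}}
\def\mA{\mathbf{A}}
\def\fabs{\mathcal{F}_{\alpha,\beta}}
\def\mabs{\mathcal{M}_{\alpha,\beta}}
\def\dom{\operatorname{dom}}
\def\ran{\operatorname{ran}}
\def\re{\operatorname{Re}}
\def\scp#1#2{\langle\, #1 \mid #2 \,\rangle}
\def\iscp#1#2{[\, #1 \mid #2 \,]}

\begin{document}

\title{G-compactness of Friedrichs systems via convexity}
\author{Claude}
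\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $G$-compactness theorem for abstract Friedrichs systems due to Burazin, Erceg and Waurick (2023). The solution operators of the admissible systems are characterised by a convex inequality in which the coefficient does not occur. The theorem then follows because closed convex sets are weakly closed. The proof needs no structure theory of Friedrichs operators and applies to every $m$-accretive operator.
\end{abstract}

\maketitle

\textbf{MSC2020}: 35B27, 35F45, 47B44, 47F05

\textbf{Keywords}: $G$-convergence, $G$-compactness, Friedrichs systems, Convexity, Homogenisation

\section{Introduction}\label{sec:intro}

In homogenisation one replaces an equation with rapidly varying coefficients by an effective equation for the weak limits of its solutions. Before an effective coefficient can be computed, it has to be shown to exist. A $G$-compactness theorem does this for a whole class of coefficients: along a subsequence, the solution operators converge weakly to the solution operator of another equation from the same class. The notion goes back to Spagnolo \cite{Spa67,Spa68} and was developed for non-symmetric coefficients by Murat and Tartar \cite{MT}; see \cite{BW26} for a recent operator-theoretic account. The equations considered here are the symmetric positive systems of Friedrichs \cite{KOF}, in the Hilbert space formulation of \cite{EGC,ABCE}.

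Burazin and Vrdoljak \cite{BV} proved $G$-compactness for Friedrichs systems with a constant coefficient principal part, under a continuity hypothesis on the boundary form. Burazin, Erceg and Waurick \cite[Theorem 2.10]{BEW} removed that hypothesis and treated abstract Friedrichs operators. Their proof has two parts. The first establishes weak semicontinuity of the boundary form. It uses a decomposition of the graph space from \cite{ES22}, an operator between the kernels occurring in that decomposition, and an operator square root. The second part derives a $\limsup$ inequality for the energies and applies it repeatedly to construct the limit coefficient and to bound it. We know of no other proof of the full theorem. A shorter version is sketched in \cite[Theorem 3.8]{BEW2} for skew-selfadjoint operators, for which the boundary form vanishes on the domain.

Our proof starts by eliminating the coefficient. The systems in question can be written as $Au+Du=f$, where $A$ is a fixed $m$-accretive operator and the coefficient $D$ satisfies
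\[
\max\bigl\{\alpha\|u\|^2,\beta^{-1}\|Du\|^2\bigr\}\leq\re\scp{Du}{u}\,.
\]
Substituting $Du=f-Au$ gives
\[
\max\bigl\{\alpha\|u\|^2,\beta^{-1}\|f-Au\|^2\bigr\}\leq\re\scp{f-Au}{u}\,.
\]
As functions of $u$, the left-hand side is convex and the right-hand side is concave. So, for a given $f$, the solutions for all coefficients lie in one closed convex set, and so do their weak limits. Conversely, every linear map $f\mapsto u$ that obeys the last inequality is a solution operator. These two observations make up the proof. They replace both the analysis of the boundary form and the limit passages in the energies. They also show that the solution operators form a convex set, and that $A$ need not extend a skew-symmetric operator, as it does in \cite[Corollary 2.11]{BEW}.

Several ingredients are borrowed. Taking a weak limit $B$ of the solution operators, checking that it is injective with dense range, and defining the coefficient as $B^{-1}-A$ is the scheme of \cite{BV,BEW,BEW2}, which is attributed in \cite{BEW} to Spagnolo. Here the two checks become a single implication that does not involve the sequence. The link between Friedrichs operators and $m$-accretivity is known \cite{BEW,ES23,BES}. Convexity and weak operator compactness also occur together in the theory of fractional-linear images of operator balls; see Shmul'yan \cite{Shm} and Khatskevich and Shulman \cite{KS}. Theorem \ref{thm:macc}(ii) below is a statement of that kind. None of these results is assumed: we use only textbook Hilbert space theory.

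Section \ref{sec:abstractFO} fixes the setting and states the main theorem. Section \ref{sec:ineq} characterises the solution operators, and Section \ref{sec:proof} deduces the theorem. Section \ref{sec:classical} turns to differential operators and illustrates the convexity with a memory effect.

\section{G-convergence and abstract Friedrichs operators}\label{sec:abstractFO}

\subsection{Abstract Friedrichs operators}

Throughout, $\lH$ is a real or complex Hilbert space whose scalar product $\scp\cdot\cdot$ is linear in the first entry, and $\lL(\lH)$ is the space of bounded operators on $\lH$. Domains of closed operators carry the graph scalar product.

Let $L_0$ and $\widetilde L_0$ be linear operators on $\lH$ with a common dense domain $\lD$ such that, for some $\lambda>0$ and all $\phi,\psi\in\lD$,
\begin{itemize}
\item[(T1)] $\scp{L_0\phi}{\psi}=\scp{\phi}{\widetilde L_0\psi}$,
\item[(T2)] $\|(L_0+\widetilde L_0)\phi\|\leq 2\lambda\|\phi\|$.
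\end{itemize}
Then $M\coloneqq\frac12\overline{(L_0+\widetilde L_0)}$ is bounded and self-adjoint. Put $L_1\coloneqq\widetilde L_0^*$ and $\widetilde L_1\coloneqq L_0^*$. Taking adjoints in $\widetilde L_0=2M-L_0$ gives $L_1=2M-\widetilde L_1$. Hence $L_1$ and $\widetilde L_1$ have the same domain $\lW$, the \emph{graph space}. The \emph{boundary form}
\begin{equation}\label{eq:form}
\iscp uv\coloneqq\scp{L_1u}{v}-\scp{u}{\widetilde L_1v}
=\scp{(L_1-M)u}{v}+\scp{u}{(L_1-M)v}
\end{equation}
is Hermitian and continuous on $\lW$. For $S\subseteq\lW$ let $S^{[\perp]}$ be the set of all $u\in\lW$ with $\iscp uv=0$ for every $v\in S$.

\begin{definition}
A subspace $\lV\subseteq\lW$ satisfies \emph{condition} (V) if, with $\widetilde\lV\coloneqq\lV^{[\perp]}$, we have $\lV=\widetilde\lV^{[\perp]}$ and
\[
\iscp uu\geq0\quad(u\in\lV)\,,\qquad \iscp vv\leq0\quad(v\in\widetilde\lV)\,.
\]
For such $\lV$ we write $L\coloneqq L_1|_\lV$.
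\end{definition}

An operator $A$ on $\lH$ is \emph{accretive} if $\re\scp{Au}{u}\geq0$ for all $u\in\dom A$. It is \emph{$m$-accretive} if it is closed and densely defined and both $A$ and $A^*$ are accretive. The following lemma is the usual well-posedness result \cite{EGC,ABCE,BES}, which already underlies the definition of $G$-convergence. We include its proof for completeness.

\begin{lemma}\label{lem:wp}\leavevmode
\begin{itemize}
\item[i)] If $\lV$ satisfies {\rm (V)}, then $A\coloneqq L-M$, with domain $\lV$, is $m$-accretive.
\item[ii)] Let $A$ be $m$-accretive, $\alpha>0$, and $D\in\lL(\lH)$ with $\re\scp{Du}{u}\geq\alpha\|u\|^2$ for all $u\in\lH$. Then $A+D\colon\dom A\to\lH$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
i) The space $\lV=\widetilde\lV^{[\perp]}$ is closed in $\lW$, so $A$ is closed. By (T1), $L_0\subseteq L_1$, and therefore $\iscp\phi v=0$ for $\phi\in\lD$ and $v\in\lW$. Thus $\lD\subseteq\lV$, so $A$ is densely defined and $L^*\subseteq\widetilde L_1$. If $v\in\dom A^*=\dom L^*$, then $\iscp uv=0$ for all $u\in\lV$, that is, $v\in\widetilde\lV$. Moreover, $A^*v=(\widetilde L_1-M)v=-(L_1-M)v$. For such $v$ and for $u\in\lV$, \eqref{eq:form} gives
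\[
2\re\scp{Au}{u}=\iscp uu\geq0\,,\qquad 2\re\scp{A^*v}{v}=-\iscp vv\geq0\,.
\]

ii) By the Cauchy--Schwarz inequality, the closed operator $A+D$ and its adjoint $A^*+D^*$ are bounded below by $\alpha$. So $A+D$ is injective with closed and dense range. It is thus a continuous bijection between the Hilbert spaces $\dom A$ and $\lH$.
\end{proof}

\subsection{G-convergence of a class of abstract Friedrichs operators}

Fix $0<\alpha<\beta$. Let $\mabs$ be the set of all $D\in\lL(\lH)$ with
\begin{equation}\label{eq:class}
\max\bigl\{\alpha\|u\|^2,\beta^{-1}\|Du\|^2\bigr\}\leq\re\scp{Du}{u}
\end{equation}
for all $u\in\lH$. The class of coefficients $\mathcal F(\alpha,\beta;L_0+\widetilde L_0,\lH)$ of \cite{BEW} is
\[
\fabs\coloneqq\{C\in\lL(\lH): C+M\in\mabs\}\,.
\]
If $\lV$ satisfies (V) and $C\in\fabs$, then $L+C=(L-M)+(C+M)$ is an isomorphism from $\lV$ onto $\lH$ by Lemma \ref{lem:wp}.

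\begin{definition}
Let $C_n,C\in\fabs$. The sequence $(L+C_n)_n$ \emph{$G$-converges} to $L+C$ if
\[
(L+C_n)^{-1}f\rightharpoonup(L+C)^{-1}f\quad\text{weakly in $\lW$, for every $f\in\lH$.}
\]
\end{definition}

The main theorem is \cite[Theorem 2.10]{BEW}.

\begin{theorem}[\textbf{Compactness of G-convergence}]\label{thm:Gconv}
Let $\lH$ be separable, let $(L_0,\widetilde L_0)$ satisfy {\rm (T1)} and {\rm (T2)}, and let $\lV$ satisfy {\rm (V)}. For every sequence $(C_n)_n$ in $\fabs$ there is $C\in\fabs$ such that a subsequence of $(L+C_n)_n$ $G$-converges to $L+C$.
\end{theorem}

The same proof gives a more general statement. Its first part covers, for instance, $A=-\Delta$ on $\mathrm L^2(\R^d)$, which has no densely defined skew-symmetric restriction.

\begin{theorem}\label{thm:macc}
Let $A$ be any $m$-accretive operator on $\lH$. Equip
\[
\mathcal S\coloneqq\{(A+D)^{-1}:D\in\mabs\}\subseteq\lL(\lH,\dom A)
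\]
with the weak operator topology.
\begin{itemize}
\item[i)] If $\lH$ is separable, then $\mathcal S$ is sequentially compact.
\item[ii)] For every $\lH$, the set $\mathcal S$ is convex and compact.
\end{itemize}
\end{theorem}

\section{An inequality for the solution operators}\label{sec:ineq}

Let $A$ be $m$-accretive and $\lV\coloneqq\dom A$. For $f\in\lH$ let $K_f$ be the set of all $u\in\lV$ with
\begin{equation}\label{eq:K}
\max\bigl\{\alpha\|u\|^2,\beta^{-1}\|f-Au\|^2\bigr\}\leq\re\scp{f-Au}{u}\,.
\end{equation}

\begin{theorem}\label{thm:char}\leavevmode
\begin{itemize}
\item[i)] Each $K_f$ is closed and convex in $\lV$, and every $u\in K_f$ satisfies
\begin{equation}\label{eq:bound}
\|u\|\leq\alpha^{-1}\|f\|\,,\qquad\|f-Au\|\leq\beta\|u\|\,.
\end{equation}
\item[ii)] A linear map $B\colon\lH\to\lV$ equals $(A+D)^{-1}$ for some $D\in\mabs$ if and only if $Bf\in K_f$ for all $f\in\lH$.
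\end{itemize}
\end{theorem}

\begin{proof}
i) The quadratic form $q(u)\coloneqq\re\scp{Au}{u}$ is non-negative, and hence convex:
\[
tq(u)+(1-t)q(v)-q\bigl(tu+(1-t)v\bigr)=t(1-t)\,q(u-v)\geq0\qquad(0\leq t\leq1)\,.
\]
So the right-hand side of \eqref{eq:K} is concave in $u$, while the left-hand side is convex. Both are continuous on $\lV$, so $K_f$ is closed and convex. The right-hand side is at most $\|f\|\,\|u\|$, since $q\geq0$, and also at most $\|f-Au\|\,\|u\|$. This gives \eqref{eq:bound}.

ii) If $u=(A+D)^{-1}f$, then $f-Au=Du$, and \eqref{eq:K} is just \eqref{eq:class}.

Conversely, let $Bf\in K_f$ for all $f$. If $\re\scp{f}{Bf}=0$, then the right-hand side of \eqref{eq:K} at $u=Bf$ is $-q(u)\leq0$. This forces $u=0$ and $f-Au=0$, so $f=0$. In particular, $\ker B=(\ran B)^\perp=\{0\}$, and $B^{-1}-A$ is defined on the dense subspace $\ran B$. It sends $u=Bf$ to $f-Au$, so it satisfies \eqref{eq:class} on $\ran B$ by \eqref{eq:K}, and it is bounded by \eqref{eq:bound}. Its continuous extension $D$ therefore lies in $\mabs$. Finally, $(A+D)B=I$, so $B=(A+D)^{-1}$ by Lemma \ref{lem:wp}(ii).
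\end{proof}

\begin{remark}
The semicontinuity theorem \cite[Theorem 3.1]{BEW} is not needed, but it follows from the identity used in part i). By (V), the continuous quadratic form $u\mapsto\iscp uu$ is convex on $\lV$ and concave on $\widetilde\lV$. It is therefore weakly lower semicontinuous on $\lV$ and weakly upper semicontinuous on $\widetilde\lV$.
\end{remark}

\section{Proof of the main theorem --- Theorem \ref{thm:Gconv}}\label{sec:proof}

Put $A\coloneqq L-M$, which is $m$-accretive by Lemma \ref{lem:wp}(i). Let $D_n\coloneqq C_n+M\in\mabs$ and $B_n\coloneqq(L+C_n)^{-1}=(A+D_n)^{-1}$.

By Theorem \ref{thm:char}(ii), $B_nf\in K_f$ for all $n$ and $f$. By \eqref{eq:bound}, $(B_n)_n$ is thus bounded in $\lL(\lH,\lV)$. The diagonal procedure gives a subsequence along which $B_nf$ converges weakly in $\lV$ for all $f$ in a countable dense subset of $\lH$, and then, by the uniform bound, for all $f\in\lH$. The limit $Bf$ is linear in $f$. It lies in $K_f$, because closed convex sets are weakly closed. By Theorem \ref{thm:char}(ii) again, $B=(A+D)^{-1}$ for some $D\in\mabs$.

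Now $C\coloneqq D-M$ belongs to $\fabs$, and $B=(L+C)^{-1}$. The graph norms of $A$ and $L$ are equivalent, so weak convergence in $\lV$ implies weak convergence in $\lW$. \qed

\begin{proof}[Proof of Theorem \ref{thm:macc}]
The second paragraph above applies to any $m$-accretive $A$ and proves i). For ii), give each $K_f$ the weak topology of $\dom A$, in which it is compact by Theorem \ref{thm:char}(i). By Theorem \ref{thm:char}(ii), $\mathcal S$ consists of the linear maps in $\prod_{f\in\lH}K_f$. These form a closed convex subset of the product, which is compact by Tychonoff's theorem. The product topology restricts to the weak operator topology on $\mathcal S$.
\end{proof}

\section{G-convergence of classical Friedrichs operators}\label{sec:classical}

Let $\Omega\subseteq\R^d$ be open, and let $\mA_1,\dots,\mA_d$ be Hermitian $r\times r$ matrix fields with entries in $\mathrm W^{1,\infty}(\Omega)$. In $\lH=\mathrm L^2(\Omega;\C^r)$, with $\lD=\mathrm C_c^\infty(\Omega;\C^r)$, the operators
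\[
L_0u\coloneqq\sum_{k=1}^d\partial_k(\mA_ku)\,,\qquad\widetilde L_0u\coloneqq-\sum_{k=1}^d\mA_k\partial_ku
\]
satisfy (T1) and (T2), and $M$ is multiplication by $\frac12\sum_k\partial_k\mA_k$. So Theorem \ref{thm:Gconv} applies to every boundary condition that satisfies (V), as in \cite[Section 5]{BEW}. The limit coefficient need not be a multiplication operator. In the following example of Tartar \cite{Tar}, the limit solution operator is simply a convex combination in $\mathcal S$.

\begin{example}
Let $\Omega=(0,1)\times(0,T)$, with variables $(x,t)$, and let $L_0=\partial_t=-\widetilde L_0$. Here $M=0$ and $\iscp uu=\|u(\cdot,T)\|^2-\|u(\cdot,0)\|^2$. The space $\lV=\{u\in\lW:u(\cdot,0)=0\}$ satisfies (V), with $\widetilde\lV=\{v\in\lW:v(\cdot,T)=0\}$, and $A=\partial_t|_\lV$.

Take $a,b\in[\alpha,\beta]$ and indicator functions $\chi_n=\chi_n(x)$ that converge weakly-$*$ to a constant $\theta\in(0,1)$. Let $C_n$ be multiplication by $a\chi_n+b(1-\chi_n)$. Since $\chi_n$ commutes with $A$,
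\[
(A+C_n)^{-1}=\chi_n(A+a)^{-1}+(1-\chi_n)(A+b)^{-1}\,,
\]
which converges in the weak operator topology of $\lL(\lH,\lV)$ to
\[
B\coloneqq\theta(A+a)^{-1}+(1-\theta)(A+b)^{-1}\,.
\]
To compute $C=B^{-1}-A$, put
\[
m\coloneqq\theta a+(1-\theta)b\,,\qquad m'\coloneqq(1-\theta)a+\theta b\,,\qquad\kappa\coloneqq\theta(1-\theta)(a-b)^2\,.
\]
With $w\coloneqq(A+a)^{-1}(A+b)^{-1}f$ we have $Bf=(A+m')w$ and $(A+m)Bf=f+\kappa w$. Hence $C=m-\kappa(A+m')^{-1}$, that is,
\[
(Cu)(x,t)=m\,u(x,t)-\kappa\int_0^te^{-m'(t-s)}u(x,s)\,ds\,.
\]
By Theorem \ref{thm:macc}(ii), this operator with memory belongs to $\fabs$, with the original constants $\alpha$ and $\beta$.
\end{example}

\end{document}
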